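# The optimal bound for the tamed observational distance of probabilistic PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard proved that the $p$-tamed observational distance between two terms of probabilistic PCF is at most $p/(1-p)$ times the distance between their denotations in probabilistic coherence spaces. He conjectured that the denotational distance can be replaced by the smaller linear observational distance $\delta$. We prove a stronger statement: at every type, the tamed distance lies between $p\delta$ and $p\delta/(1-p+p\delta)$, and both bounds are attained. We also find the optimal form of Ehrhard's Lipschitz theorem, and determine the types at which two natural denotational distances give the operational topology.

## 1. Introduction

### Previous results

We use the call-by-name language pPCF of [E], recalled in Section 2. For a closed term $A$ of ground type $\iota$, let $\Pr(A)$ be the probability that $A$ evaluates to $0$. For a state $s$ of the Krivine machine, define $\Pr(s)$ likewise.

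Throughout, $p\in(0,1)$ is rational and $M_p=\mathsf{if}(\mathsf{coin}(p),M,\Omega)$, where $\Omega$ diverges. For closed $M,M':\sigma$, put

$$d_{\rm obs}(M,M')=\sup_{C:\sigma\Rightarrow\iota}|\Pr(CM)-\Pr(CM')|,\qquad d^{\langle p\rangle}(M,M')=d_{\rm obs}(M_p,M'_p),$$

$$d_{\rm lin}(M,M')=\sup_{\pi}|\Pr\langle M,\pi\rangle-\Pr\langle M',\pi\rangle|.$$

Here $C$ ranges over closed terms and $\pi$ over stacks of type $\sigma$. These are the *observational*, *$p$-tamed* and *linear* distances of [E, §4]. A stack uses the tested term once. A context $C$ may use it any number of times, including inside the arguments passed to it.

On a probabilistic coherence space (PCS) $X$, write $(\cdot)^+$ for the coordinatewise positive part, and put

$$d_{\rm den}(x,y)=\|(x-y)^+\|+\|(y-x)^+\|,\qquad \Delta(x,y)=\max\{\|(x-y)^+\|,\|(y-x)^+\|\}.$$

The first is Ehrhard's denotational distance. We apply both to terms through their denotations. Ehrhard proved [E, §3.4 and §4] that every Kleisli morphism $t:X\to 1$ satisfies

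$$|t(x)-t(y)|\le \frac{d_{\rm den}(x,y)}{1-p}\qquad\text{if }\|x\|,\|y\|\le p, \tag{1}$$

and deduced his main theorem on distances:

$$d^{\langle p\rangle}(M,M')\le\frac p{1-p}\,d_{\rm den}(M,M'). \tag{2}$$

He observed that $d_{\rm lin}\le d_{\rm den}$ and conjectured that

$$d^{\langle p\rangle}(M,M')\le\frac p{1-p}\,d_{\rm lin}(M,M'). \tag{3}$$

He sketched an approach for the case where $M'$ never succeeds and left the general case open. I know of no later proof of (3) and no later improvement of (1) or (2).

In related work, Crubillé and Dal Lago characterised the contextual distance by traces in an affine calculus [CD1], and by tuples of terms in a calculus with copying [CD2]. Gebler, Larsen and Tini proved Lipschitz bounds for operators of probabilistic process calculi [GLT]. None of these results gives (3).

### New results

**Theorem A (main theorem).** *Let $M,M':\sigma$ be closed and let $\delta=d_{\rm lin}(M,M')$. Then*

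$$p\,\delta\ \le\ d^{\langle p\rangle}(M,M')\ \le\ \frac{p\,\delta}{1-p+p\,\delta}.$$

*Conversely, for every type $\sigma$, every rational $\delta\in[0,1]$ and every rational $D$ between these bounds (inclusive), there are closed $M,M':\sigma$ with $d_{\rm lin}(M,M')=\delta$ and $d^{\langle p\rangle}(M,M')=D$.*

This proves (3), and strictly improves it whenever $\delta>0$. It follows that all the tamed distances are bi-Lipschitz equivalent to $d_{\rm lin}$, and that $d_{\rm lin}=\lim_{p\to0}d^{\langle p\rangle}/p$.

Theorem A comes from a quantitative form of Milner's context lemma [M] that needs no taming. Let $K(C,M)$ be the number of times the argument $M$ is called during the evaluation of $CM$. It is counted on all runs, including divergent ones. Section 3 gives the formal definition.

**Theorem B.** *If $\mathbb E\,K(C,M)<\infty$, then for every closed $M':\sigma$,*

$$|\Pr(CM)-\Pr(CM')|\le \mathbb E\,K(C,M)\cdot d_{\rm lin}(M,M').$$

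The next theorem is the optimal form of (1), for an arbitrary codomain.

**Theorem C.** *For every Kleisli morphism $t:X\to Y$ and all $x,y$ of norm at most $p$,*

$$\Delta(t(x),t(y))\le\frac{\Delta(x,y)}{1-p+\Delta(x,y)}.$$

*Equality can occur for every value of $\Delta(x,y)$ in $[0,p]$.*

The last two theorems measure the gap between Theorem A and what the model provides. Set $\mathrm{ord}(\iota)=0$ and $\mathrm{ord}(\sigma\Rightarrow\tau)=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau))$. At type $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_k\Rightarrow\iota$, define the *extensional distance*

$$d_{\rm ext}(x,y)=\sup\{\Delta(x(\vec u),y(\vec u)) : u_i\in \mathsf P[\![\sigma_i]\!]\}.$$

**Theorem D.** *On closed terms of type $\sigma$ we have $d_{\rm lin}\le d_{\rm ext}\le\Delta\le d_{\rm den}$. Moreover:*

1. *$d_{\rm den}$ and $d^{\langle p\rangle}$ define the same topology if and only if $\sigma=\iota$.*
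2. *$d_{\rm ext}$ and $d^{\langle p\rangle}$ define the same topology if and only if $\mathrm{ord}(\sigma)\le1$. In that case $d_{\rm ext}=d_{\rm lin}$.*

In particular, (2) has no converse at any function type.

The proof of (2) rests on the fact that tamed terms have norm at most $p$. For (3), a norm bound suffices only at first order.

**Theorem E.** *Consider closed terms $M,M':\sigma$ whose denotations have norm at most $p$, and let $\delta=d_{\rm lin}(M,M')$.*

1. *If $\mathrm{ord}(\sigma)\le1$, then $d_{\rm obs}(M,M')\le\delta/(1-p+\delta)$.*
2. *If $\mathrm{ord}(\sigma)\ge2$, there is no finite $c$ such that $d_{\rm obs}\le c\,d_{\rm lin}$ on all such pairs. The same holds with $d_{\rm ext}$ in place of $d_{\rm lin}$.*

## 2. Preliminaries

### The language and its machine

Types are $\sigma::=\iota\mid\sigma\Rightarrow\sigma$. Terms and stacks are

$$M::=n\mid x\mid \mathsf{succ}\,M\mid\mathsf{pred}\,M\mid\mathsf{coin}(r)\mid\mathsf{if}(M,N,P)\mid\mathsf{let}(x,M,N)\mid MN\mid\lambda x.M\mid\mathsf{fix}\,M,$$

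$$\pi::=\epsilon\mid\mathsf{arg}(N)\cdot\pi\mid\mathsf{succ}\cdot\pi\mid\mathsf{pred}\cdot\pi\mid\mathsf{if}(N,P)\cdot\pi\mid\mathsf{let}(x,N)\cdot\pi,$$

with $n\in\mathbb N$ and $r\in[0,1]\cap\mathbb Q$. Typing is as usual; the term $M$ tested by $\mathsf{if}$ or sampled by $\mathsf{let}$ has type $\iota$. We set $\Omega=\mathsf{fix}(\lambda x.x)$.

A stack of type $\sigma_1\Rightarrow\dots\Rightarrow\sigma_k\Rightarrow\iota$ has the form $\mathsf{arg}(N_1)\cdots\mathsf{arg}(N_k)\cdot\pi_0$, with closed $N_i:\sigma_i$ and $\pi_0$ of type $\iota$. A *state* $\langle M,\pi\rangle$ pairs a closed term with a stack of the same type. The machine is the Markov chain with the following transitions:

$$\begin{aligned}
\langle MN,\pi\rangle&\to\langle M,\mathsf{arg}(N)\cdot\pi\rangle, &\langle\lambda x.M,\mathsf{arg}(N)\cdot\pi\rangle&\to\langle M[N/x],\pi\rangle,\\
\langle\mathsf{succ}\,M,\pi\rangle&\to\langle M,\mathsf{succ}\cdot\pi\rangle, &\langle n,\mathsf{succ}\cdot\pi\rangle&\to\langle n+1,\pi\rangle,\\
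\langle\mathsf{pred}\,M,\pi\rangle&\to\langle M,\mathsf{pred}\cdot\pi\rangle, &\langle n,\mathsf{pred}\cdot\pi\rangle&\to\langle \max(n-1,0),\pi\rangle,\\
\langle\mathsf{let}(x,M,N),\pi\rangle&\to\langle M,\mathsf{let}(x,N)\cdot\pi\rangle, &\langle n,\mathsf{let}(x,N)\cdot\pi\rangle&\to\langle N[n/x],\pi\rangle,\\
\langle\mathsf{if}(M,N,P),\pi\rangle&\to\langle M,\mathsf{if}(N,P)\cdot\pi\rangle, &\langle 0,\mathsf{if}(N,P)\cdot\pi\rangle&\to\langle N,\pi\rangle,\\
\langle\mathsf{fix}\,M,\pi\rangle&\to\langle M,\mathsf{arg}(\mathsf{fix}\,M)\cdot\pi\rangle, &\langle n+1,\mathsf{if}(N,P)\cdot\pi\rangle&\to\langle P,\pi\rangle.
\end{aligned}$$

The state $\langle\mathsf{coin}(r),\pi\rangle$ moves to $\langle0,\pi\rangle$ with probability $r$ and to $\langle1,\pi\rangle$ otherwise. The *final* states $\langle n,\epsilon\rangle$ are absorbing. The number $\Pr(s)$ is the probability of reaching $\langle0,\epsilon\rangle$ from $s$, and $\Pr(A)=\Pr\langle A,\epsilon\rangle$.

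Finitely supported rational subprobability distributions on $\mathbb N$ are definable [EPT], and $\mathsf{let}$ allows any computable operation on a sampled integer. We describe programs built in this way in words.

### The model

We use the following standard facts [DE, EPT, E].

- A PCS $X$ has a countable web $|X|$ and a set $\mathsf PX\subseteq\mathbb R_{\ge0}^{|X|}$ that is convex, downward closed, and closed under increasing suprema. Each coordinate is positive on some element. The norm $\|x\|=\inf\{r>0:x\in r\,\mathsf PX\}$ is monotone, subadditive and positively homogeneous, and has unit ball $\mathsf PX$.
- We have $\mathsf P1=[0,1]$. For $\mathbf N=[\![\iota]\!]$, the set $\mathsf P\mathbf N$ consists of the subprobability distributions on $\mathbb N$, with the $\ell^1$ norm. We write $e_n$ for the point mass at $n$.
- A Kleisli morphism $t:X\to Y$ is a power series $t(x)_b=\sum_\mu t_{\mu,b}x^\mu$ with nonnegative coefficients that maps $\mathsf PX$ into $\mathsf PY$. It is determined by this function. The coefficient families of these morphisms form $\mathsf P(X\Rightarrow Y)$. The category is cartesian closed, products are cartesian products of unit balls, and evaluation is Scott continuous. In particular, $\|x\|=\sup_{\vec u}\|x(\vec u)\|$ at function types.
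- We have $[\![n]\!]=e_n$ and $[\![\mathsf{coin}(r)]\!]=re_0+(1-r)e_1$. Fixed points are suprema of the iterates from $0$. Each of $\mathsf{succ}$, $\mathsf{pred}$, $\mathsf{if}$, $\mathsf{let}$ applied to $M$ denotes $\sum_n[\![M]\!]_n\,k_n$, where $k_n$ is the denotation of the branch taken on the value $n$. Thus $[\![M_p]\!]=p[\![M]\!]$.
- *Adequacy.* For closed $A:\iota$, the machine goes from $\langle A,\epsilon\rangle$ to $\langle n,\epsilon\rangle$ with probability $[\![A]\!]_n$.

**Lemma 1.** *We have $d_{\rm lin}(M,M')=\sup_{\vec N}\Delta([\![M\vec N]\!],[\![M'\vec N]\!])$, where $\vec N$ ranges over lists of closed arguments with $M\vec N:\iota$.*

*Proof.* Let $\pi=\mathsf{arg}(N_1)\cdots\mathsf{arg}(N_k)\cdot\pi_0$. The machine does not inspect $\pi_0$ until it reaches a state $\langle n,\pi_0\rangle$. By adequacy and the Markov property,

$$\Pr\langle M,\pi\rangle=\sum_n[\![M\vec N]\!]_n\Pr\langle n,\pi_0\rangle .$$

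The weights $\Pr\langle n,\pi_0\rangle$ lie in $[0,1]$, which gives "$\le$". A suitable stack $\pi_0=\mathsf{let}(x,P)\cdot\epsilon$ makes these weights the indicator of any given finite set. Taking the supremum over finite sets gives "$\ge$". ∎

## 3. Proofs of Theorems A and B

We replace $M$ by $M'$ one call at a time, in order of execution. This is a hybrid argument in the sense of [GM], and the resulting sum resembles the performance difference lemma of [KL]. At the moment of a call, all later calls, including nested ones, come from occurrences in the stack. Filling these occurrences with $M'$ gives an ordinary stack, to which $d_{\rm lin}$ applies.

### States with holes

Add a constant $\square$ of type $\sigma$ to the language. A *call state* is a state $\langle\square,\pi\rangle$, where $\pi$ may itself contain $\square$. For a closed term $M:\sigma$ without holes, the *$M$-machine* has the transitions of Section 2 together with

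$$\langle\square,\pi\rangle\to\langle M,\pi\rangle .$$

Define $K(C,M)\in\mathbb N\cup\{\infty\}$ as the number of times the $M$-machine is in a call state when started at $\langle C\,\square,\epsilon\rangle$. Write $s\{M\}$ for the result of replacing every $\square$ in $s$ by $M$.

**Lemma 2.**

(a) *If $s$ is not a call state, the one-step distribution from $s\{M\}$ is the image under $s'\mapsto s'\{M\}$ of the one-step distribution from $s$.*

(b) *The $M$-machine from $s$ and the ordinary machine from $s\{M\}$ reach $\langle n,\epsilon\rangle$ with the same probability.*

*Proof.* (a) The applicable rule depends only on the outermost constructor of the term and the top frame of the stack. Filling holes does not change which rule applies unless the term is $\square$. Since $M$ is closed, filling commutes with substitution.

(b) A call state has the same filling as its successor, and that successor is not a call state. Delete the call states from a run and fill the holes in the remaining states. By (a), the result has the law of an ordinary run from $s\{M\}$. It reaches $\langle n,\epsilon\rangle$ exactly when the original run does. ∎

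### Proof of Theorem B

Let $(S_t)_{t\ge0}$ be the run of the $M$-machine from $S_0=\langle C\,\square,\epsilon\rangle$. Put $K=K(C,M)$ and $\delta=d_{\rm lin}(M,M')$, and define

$$f(s)=\Pr(s\{M\}),\qquad g(s)=\Pr(s\{M'\}).$$

We must bound $|f(S_0)-g(S_0)|$. By Lemma 2(b), $f$ is an absorption probability of the $M$-machine. Hence

$$\mathbb E f(S_t)=f(S_0). \tag{4}$$

If $S_t$ is not a call state, Lemma 2(a) for $M'$ gives $\mathbb E[g(S_{t+1})\mid S_t]=g(S_t)$. If $S_t=\langle\square,\pi\rangle$, then

$$|g(S_{t+1})-g(S_t)|=\big|\Pr\langle M,\pi\{M'\}\rangle-\Pr\langle M',\pi\{M'\}\rangle\big|\le\delta .$$

Summing over time gives

$$|\mathbb E g(S_t)-g(S_0)|\le\delta\sum_{u<t}\mathbb P(S_u\text{ is a call state})\le\delta\,\mathbb EK. \tag{5}$$

Started from any state $s$, the $M$-machine and the $M'$-machine agree until they reach a call state. Let $q(s)$ be the probability that they reach one. By Lemma 2(b), each of $f(s)$ and $g(s)$ is the common probability of succeeding without a call, plus a number in $[0,q(s)]$. So $|f(s)-g(s)|\le q(s)$, and

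$$|\mathbb Ef(S_t)-\mathbb Eg(S_t)|\le\mathbb E\,q(S_t)\le\sum_{u\ge t}\mathbb P(S_u\text{ is a call state}). \tag{6}$$

The right side of (6) tends to $0$ because $\mathbb EK<\infty$. Combine (4), (5) and (6), and let $t\to\infty$. ∎

### The two bounds in Theorem A

**Proposition 3.** *With $\delta=d_{\rm lin}(M,M')$, every closed $C:\sigma\Rightarrow\iota$ satisfies*

$$|\Pr(CM_p)-\Pr(CM'_p)|\le\frac{p\delta}{1-p}\,\big(1-\|[\![CM_p]\!]\|\big).$$

*Proof.* Since $\Pr\langle M_p,\pi\rangle=p\Pr\langle M,\pi\rangle$, we have $d_{\rm lin}(M_p,M'_p)=p\delta$.

Run the $M_p$-machine from $\langle C\,\square,\epsilon\rangle$. Let $E_t$ be the event that $S_t$ is a call state and the coin guarding that copy of $M_p$ returns $1$. Then

$$\mathbb P(E_t)=(1-p)\,\mathbb P(S_t\text{ is a call state}).$$

On $E_t$ the machine enters a state $\langle\Omega,\pi\rangle$, and loops forever without another call. So the events $E_t$ are pairwise disjoint, and each implies divergence. By Lemma 2(b) and adequacy,

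$$(1-p)\,\mathbb EK(C,M_p)=\sum_t\mathbb P(E_t)\le1-\|[\![CM_p]\!]\|.$$

Now apply Theorem B to $M_p$ and $M'_p$. ∎

*Upper bound.* Put $\kappa=p\delta/(1-p)$, $\alpha=\Pr(CM_p)$ and $\beta=\Pr(CM'_p)$. By symmetry we may assume $\alpha\ge\beta$. Proposition 3 gives

$$\alpha-\beta\le\kappa(1-\alpha)\le\kappa\big(1-(\alpha-\beta)\big).$$

Hence $\alpha-\beta\le\kappa/(1+\kappa)=p\delta/(1-p+p\delta)$.

*Lower bound.* Given a stack $\pi$, let $\pi[z]$ be the term obtained by wrapping $z$ in the frames of $\pi$, and let $C=\lambda z.\pi[z]$. The state $\langle CM_p,\epsilon\rangle$ reduces deterministically to $\langle M_p,\pi\rangle$. So $\Pr(CM_p)=p\Pr\langle M,\pi\rangle$, and likewise for $M'$. Taking the supremum over $\pi$ gives $d^{\langle p\rangle}(M,M')\ge p\delta$.

### Every value occurs

For $\delta=0$ take $M=M'$. For $\delta>0$, write $D=p\delta/(1-pa)$. The assumptions on $D$ say exactly that $a$ is rational and $0\le a\le1-\delta$. Choose closed ground terms with

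$$[\![A]\!]=ae_0+\delta e_1,\qquad[\![A']\!]=ae_0,$$

and let $M=\lambda\vec y.A$ and $M'=\lambda\vec y.A'$ at type $\sigma$. By Lemma 1, $d_{\rm lin}(M,M')=\delta$.

For $C=\lambda z.\mathsf{fix}(\lambda y.\mathsf{if}(z\,\Omega\cdots\Omega,\,y,\,0))$ we have

$$\Pr(CM_p)=\sum_{i\ge0}(pa)^i\,p\delta=D,\qquad\Pr(CM'_p)=0.$$

So $d^{\langle p\rangle}(M,M')\ge D$.

Now let $C$ be arbitrary. The term $M'$ discards its arguments. Thus, in the $M'_p$-machine, a call can be followed by another call only if it returns a value, which happens with probability $pa$. Hence $\mathbb EK(C,M'_p)\le1/(1-pa)$. Theorem B gives $d^{\langle p\rangle}(M,M')\le p\delta/(1-pa)=D$. This completes the proof of Theorem A. ∎

**Example.** Ehrhard obtains $d^{\langle p\rangle}(\mathsf{coin}(0),\mathsf{coin}(\varepsilon))\le2p\varepsilon/(1-p)$. The exact value is $p\varepsilon/(1-p+p\varepsilon)$. Theorem A gives the upper bound, and the context $\lambda z.\mathsf{fix}(\lambda y.\mathsf{if}(z,0,y))$ attains it.

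The derivative that computes expected usage in [E, §2] also bounds sensitivity to perturbations.

**Corollary 4.** *Let $\varphi(r)=\|[\![C]\!](r[\![M]\!])\|$ for $r\in[0,1]$. If $CM$ terminates almost surely and $\varphi'(1^-)<\infty$, then*

$$|\Pr(CM)-\Pr(CM')|\le\varphi'(1^-)\,d_{\rm lin}(M,M').$$

*Proof.* Since $\varphi(1)=1$, the right side of Proposition 3 equals $p\delta\,(\varphi(1)-\varphi(p))/(1-p)$. Let $p\uparrow1$, and use Scott continuity on the left side. ∎

## 4. Proof of Theorem C

The following lemma is a finite-difference version of Ehrhard's observation that derivatives are morphisms between local PCSs [E, §3.2].

**Lemma 5.** *Let $t:X\to Y$ be a Kleisli morphism, $x,y\in\mathsf PX$ and $s>0$. If $x+s(x-y)^+\in\mathsf PX$, then $t(x)+s\,(t(x)-t(y))^+\in\mathsf PY$.*

*Proof.* Let $u=(x-y)^+$ and $w=x-u$, so that $w\le x$ and $w\le y$. For $b\in|Y|$, the function $h(\theta)=t(w+\theta u)_b$ is a power series with nonnegative coefficients, finite on $[0,1+s]$. It is therefore convex there. Also $h(1)=t(x)_b$ and $h(0)\le\min(t(x)_b,t(y)_b)$. Hence

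$$t(x+su)_b=h(1+s)\ge h(1)+s\,(h(1)-h(0))\ge t(x)_b+s\,(t(x)_b-t(y)_b)^+ .$$

The claim follows because $t(x+su)\in\mathsf PY$ and $\mathsf PY$ is downward closed. ∎

To prove Theorem C, we may assume $\Delta=\Delta(x,y)>0$. Take $s=(1-p)/\Delta$. Then $\|x+s(x-y)^+\|\le1$, so Lemma 5 applies. Since $(t(x)-t(y))^+\le t(x)$, we obtain

$$(1+s)\,\|(t(x)-t(y))^+\|\le1.$$

The same holds with $x$ and $y$ exchanged, and $1/(1+s)=\Delta/(1-p+\Delta)$.

For equality, take $X=\mathbf N$, $Y=1$ and $t(u)=\sum_{i\ge0}u_0^i\,u_1$. With $y=(p-\Delta)e_0$ and $x=y+\Delta e_1$, we get $t(y)=0$ and $t(x)=\Delta/(1-p+\Delta)$. ∎

## 5. Proof of Theorem D

By Theorem A, we may replace $d^{\langle p\rangle}$ by $d_{\rm lin}$ in the statements about topologies.

### The inequalities and the positive cases

If a nonnegative matrix $\Lambda$ maps $\mathsf PX$ into $\mathsf PY$, then

$$(\Lambda x-\Lambda y)^+\le \Lambda\big((x-y)^+\big)\quad\text{and}\quad\|\Lambda u\|\le\|u\|. \tag{7}$$

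So $\Lambda$ increases neither $\Delta$ nor $d_{\rm den}$. Evaluation at a fixed $\vec u$ is such a matrix, which gives $d_{\rm ext}\le\Delta$. Lemma 1 gives $d_{\rm lin}\le d_{\rm ext}$, and $\Delta\le d_{\rm den}\le2\Delta$ is clear. At type $\iota$, Lemma 1 says $d_{\rm lin}=\Delta$, so $d_{\rm den}$ and $d_{\rm lin}$ are equivalent there.

Suppose $\mathrm{ord}(\sigma)\le1$. Every argument $u_i\in\mathsf P\mathbf N$ is the supremum of an increasing sequence of definable distributions. Evaluation is Scott continuous, and increasing sequences in $\mathsf P\mathbf N$ converge in $\ell^1$. So the supremum defining $d_{\rm ext}$ can be restricted to definable arguments. By Lemma 1, $d_{\rm ext}=d_{\rm lin}$.

### Moving examples between types

**Lemma 6.** *Suppose $\rho=\iota\Rightarrow\iota$ and $\mathrm{ord}(\sigma)\ge1$, or $\rho=(\iota\Rightarrow\iota)\Rightarrow\iota$ and $\mathrm{ord}(\sigma)\ge2$. Then there is a closed $U:\rho\Rightarrow\sigma$ such that $M\mapsto UM$ preserves the norm and the distances $d_{\rm obs}$, $d_{\rm lin}$, $d_{\rm ext}$ and $d_{\rm den}$.*

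*Proof.* Call $(U,V)$ a *retraction* if $[\![V]\!]\circ[\![U]\!]$ is the identity. The type $\iota$ is a retract of every type, through $\lambda h.\lambda\vec y.h$ and $\lambda h.h\,\Omega\cdots\Omega$. If $\rho_1$ is a retract of $\sigma_i$ through $(U_1,V_1)$, then $\rho_1\Rightarrow\iota$ is a retract of $\sigma_1\Rightarrow\dots\Rightarrow\sigma_k\Rightarrow\iota$ through

$$U=\lambda h.\lambda\vec y.\,h\,(V_1y_i),\qquad V=\lambda h.\lambda a.\,h\,\Omega\cdots(U_1a)\cdots\Omega,$$

with $U_1a$ in position $i$. Applying this step once or twice gives the required retraction.

Both $U$ and $V$ have the form $W=\lambda h.\lambda\vec y.\,h\vec P$, where $h\vec P:\iota$ and $h$ is not free in $\vec P$. Such a $W$ does not increase $d_{\rm obs}$, by composition of contexts. It does not increase $d_{\rm lin}$, by Lemma 1, or $d_{\rm ext}$, by definition.

We also have $[\![W]\!](rx)=r[\![W]\!](x)$ for $r\in[0,1]$. So the power series $[\![W]\!]$ has only terms of degree one. By (7), it increases neither the norm nor $d_{\rm den}$.

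All five quantities depend only on denotations, and $[\![V(UM)]\!]=[\![M]\!]$. Hence $U$ preserves them. ∎

### The denotational distance at $\iota\Rightarrow\iota$

Let $F$ evaluate its argument once, obtaining $k$, and then $k$ more times. It returns $0$ if all the results equal $k$, and diverges otherwise. Thus

$$[\![F]\!](u)=\sum_k u_k^{k+1}\,e_0 .$$

Let $F_n$ do the same, with one extra evaluation when $k=n$. The coefficientwise positive parts of $[\![F]\!]-[\![F_n]\!]$ and of its negative are the monomials $u_n^{n+1}e_0$ and $u_n^{n+2}e_0$. Each has norm $1$. Hence

$$d_{\rm den}(F_n,F)=2,\qquad d_{\rm lin}(F_n,F)\le\max_{0\le v\le1}v^{n+1}(1-v)\le\frac1{n+2}.$$

With Lemma 6, this proves part 1. On these pairs the bound (2) stays at $2p/(1-p)$, while the upper bound of Theorem A tends to $0$.

### The extensional distance at $(\iota\Rightarrow\iota)\Rightarrow\iota$

We construct tests that an element of the model passes with probability at least $1/3$, but that every program passes with probability tending to $0$. Goubault-Larrecq [G] obtained a quantitative gap in a domain-theoretic model using parallel-or. Our construction uses coupon collecting.

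Let $[n]=\{1,\dots,n\}$. Code the pairs in $[n]^2$ and the words in $[n]^n$ injectively by integers. For $j\in[n]^n$, let $A_j$ be a closed term with denotation

$$a^j=\frac1{n+1}\sum_{i=1}^ne_{(i,j_i)} .$$

On input $f$, the term $G_n$ chooses $j\in[n]^n$ uniformly and evaluates $fA_j$. It returns $0$ if the result is $j$, and diverges otherwise. Thus

$$[\![G_n]\!](t)=n^{-n}\sum_jt(a^j)_j\;e_0.$$

*Claim 1: $d_{\rm ext}(G_n,\Omega)\ge1/3$.* Define

$$t(u)=\sum_{j\in[n]^n}\Big(n^n\prod_{i=1}^nu_{(i,j_i)}\Big)e_j .$$

For $u\in\mathsf P\mathbf N$, the AM–GM inequality gives $\|t(u)\|=n^n\prod_i\big(\sum_lu_{(i,l)}\big)\le1$. So $t\in\mathsf P[\![\iota\Rightarrow\iota]\!]$. For every $j$ we have $t(a^j)_j=(n/(n+1))^n>1/3$, which proves the claim.

*Claim 2: $d_{\rm lin}(G_n,\Omega)\le2/n$.* By Lemma 1, it suffices to show $\Pr(G_nP)\le2/n$ for every closed $P:\iota\Rightarrow\iota$. Let $J$ be uniform in $[n]^n$. By Lemma 2(b), $\Pr(G_nP)$ is the probability that the $A_J$-machine returns $J$ when started at $\langle P\,\square,\epsilon\rangle$.

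Each call evaluates $A_J$ with fresh randomness, without inspecting the stack. We can therefore generate the outcome from three independent sources:

- the word $J$;
- independent variables $I_1,I_2,\dots$, uniform in $\{0,\dots,n\}$;
- a sequence $\xi$ of independent uniform reals, deciding the coins tossed outside the evaluations of $A_J$.

The $r$-th call diverges if $I_r=0$, and returns $(I_r,J_{I_r})$ otherwise.

Let $B$ be the set of values taken by the $I_r$ before the first $0$. The outcome is a function of $\xi$, $(I_r)$ and $(J_i)_{i\in B}$. Condition on these data. If $B\ne[n]$, some coordinate of $J$ is still uniform, so the outcome equals $J$ with conditional probability at most $1/n$.

Finally, $B=[n]$ means that $0$ is the last of the $n+1$ values to appear. By symmetry this has probability $1/(n+1)$. Hence $\Pr(G_nP)\le1/n+1/(n+1)\le 2/n$.

So $G_n\to\Omega$ for $d_{\rm lin}$ but not for $d_{\rm ext}$. With Lemma 6, this proves part 2. ∎

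## 6. Proof of Theorem E

### Order at most one

We use a logical relation. Fix $\kappa>\delta/(1-p)$, and define relations $R_\tau$ on $\mathsf P[\![\tau]\!]$ by

$$a\,R_\iota\,a'\iff\|(a-a')^+\|\le\kappa(1-\|a\|),$$

$$f\,R_{\tau\Rightarrow\tau'}\,f'\iff f(a)\,R_{\tau'}\,f'(a')\text{ whenever }a\,R_\tau\,a' .$$

These relations have three properties:

(i) $0\,R_\tau\,0$.

(ii) $R_\tau$ is closed under suprema of increasing sequences of pairs.

(iii) If $a\,R_\iota\,a'$ and $k_n\,R_\tau\,k'_n$ for all $n$, then $\sum_na_nk_n\;R_\tau\;\sum_na'_nk'_n$.

Each property passes pointwise to function types, so it suffices to take $\tau=\iota$. Then (i) is clear, and (ii) follows from convergence in $\ell^1$. For (iii), write

$$\sum_na_nk_n-\sum_na'_nk'_n=\sum_n(a_n-a'_n)k'_n+\sum_na_n(k_n-k'_n).$$

The positive part of this vector has norm at most

$$\kappa(1-\|a\|)+\kappa\sum_na_n(1-\|k_n\|)=\kappa\Big(1-\Big\|\sum_na_nk_n\Big\|\Big).$$

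By induction on terms, the denotation of every term sends related environments to related values. Variables, abstraction and application follow from the definition. Numerals and coins follow from reflexivity of $R_\iota$. Property (iii) handles $\mathsf{succ}$, $\mathsf{pred}$, $\mathsf{if}$ and $\mathsf{let}$, and properties (i) and (ii) handle $\mathsf{fix}$. In particular, $[\![C]\!]$ is related to itself for every closed $C$.

We now show that $x=[\![M]\!]$ is related to $y=[\![M']\!]$. All arguments have type $\iota$. If $a_i\,R_\iota\,a'_i$ for each $i$, then $a_i+\kappa^{-1}(a_i-a'_i)^+\in\mathsf P\mathbf N$ for each $i$. Since $\|x\|\le p$, the series $x/p$ is a morphism $\mathbf N^k\to\mathbf N$. Applying Lemma 5 to it with $s=1/\kappa$ gives

$$\|(x(\vec a)-x(\vec a'))^+\|\le\kappa\,(p-\|x(\vec a)\|).$$

By Theorem D, $\|(x(\vec a')-y(\vec a'))^+\|\le\delta\le\kappa(1-p)$. Adding the two bounds gives $x(\vec a)\,R_\iota\,y(\vec a')$, as required.

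Hence $[\![CM]\!]\,R_\iota\,[\![CM']\!]$, and therefore

$$\Pr(CM)-\Pr(CM')\le\kappa\,(1-\Pr(CM)).$$

As in Section 3, the left side is at most $\kappa/(1+\kappa)$. The same holds with $M$ and $M'$ exchanged. Letting $\kappa\downarrow\delta/(1-p)$ proves part 1.

### Order at least two

By Lemma 6, we may take $\sigma=(\iota\Rightarrow\iota)\Rightarrow\iota$. Fix an integer $L\ge1$. We construct terms $M^+,M^-$ of norm at most $p$ with

$$d_{\rm obs}(M^+,M^-)\ge\tfrac L4\,d_{\rm ext}(M^+,M^-)\quad\text{and}\quad d_{\rm obs}(M^+,M^-)>0.$$

The construction uses an operator $T$ that has small norm on monotone functions, but passes on a certain *difference* of monotone functions almost without loss.

**Parameters.** Choose an integer $m\ge2$ and a rational $\eta>0$ with $1/m+\eta\le p$ and $\eta\le1/(4L)$. Choose rationals

$$1-\eta\le\beta_0<\dots<\beta_{m-1}\le1.$$

Choose a rational $\theta\in(0,1)$ so small that the intervals $[(1-\theta)\beta_j,\ (1-\theta)\beta_j+\theta]$ are pairwise disjoint. For words $w$ over $\{0,\dots,m-1\}$, define $v_w\in[0,1]$ and $c(w)\in\mathbb N$ by

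$$v_\varnothing=0,\quad v_{wj}=(1-\theta)\beta_j+\theta v_w,\qquad c(\varnothing)=0,\quad c(wj)=m\,c(w)+j .$$

The map $w\mapsto v_w$ is injective. Indeed, $v_w=0$ only for the empty word, and $v_{wj}$ determines first $j$ and then $v_w$.

**A polynomial decoder.** Let $\mathcal W$ be the finite set of words of length less than $L$. Given $v\in[0,1]$, take the mean of $\ell$ independent Bernoulli$(v)$ variables. Pick the word $w\in\mathcal W$ with $v_w$ nearest to this mean, breaking ties in a fixed way. Let $H(v)$ be the law of $c(w)$. By the law of large numbers, we can fix $\ell$ so that

$$H(v_w)_{c(w)}\ge\tfrac12\qquad(w\in\mathcal W). \tag{8}$$

Expand $H(v)=\sum_{d,n}h_{d,n}v^de_n$. This is a finite sum with integer coefficients. Put

$$\gamma=\Big(\sum_{d,n}|h_{d,n}|\Big)^{-1},\qquad O^\pm(v)=\gamma\sum_{d,n}\max(\pm h_{d,n},0)\,v^de_n .$$

Then $O^+-O^-=\gamma H$. Each map $a\mapsto O^\pm(a_0)$ is definable at type $\iota\Rightarrow\iota$. Its program chooses $(d,n)$ with probability $\gamma\max(\pm h_{d,n},0)$, evaluates the argument $d$ times, and returns $n$ if every result is $0$. In all other cases it diverges.

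**The terms.** For $f\in\mathsf P[\![\iota\Rightarrow\iota]\!]$, define

$$T(f)_n=\frac1m\sum_{j=0}^{m-1}f(\beta_je_0)_{mn+j}.$$

This map is definable. Its program chooses $j$ uniformly and evaluates $f$ on a term denoting $\beta_je_0$, obtaining $r$. It returns $\lfloor r/m\rfloor$ if $r\equiv j\pmod m$, and diverges otherwise. Monotonicity gives $f(\beta_je_0)\le f(e_0)$, so

$$\|T(f)\|\le\|f(e_0)\|/m\le1/m.$$

Let $M^\pm$ be closed terms with denotations

$$x^\pm(f)=(1-\eta)\,T(f)+\eta\,O^\pm\big(f(e_1)_0\big).$$

Then $\|x^\pm\|\le1/m+\eta\le p$. Since $H(v)$ is a probability distribution for every $v\in[0,1]$,

$$d_{\rm lin}(M^+,M^-)\le d_{\rm ext}(M^+,M^-)\le\eta\gamma. \tag{9}$$

**The context.** With a free variable $z:\sigma$, define terms $Z_k:\iota\Rightarrow\iota$ by $Z_L=\Omega$ and

$$Z_k=\lambda g.\ z\,\Big(\lambda a.\ \mathsf{if}\big(a,\ Z_{k+1}\,(\mathsf{if}(\mathsf{coin}(\theta),g,a)),\ g\big)\Big)\qquad(0\le k<L).$$

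Let $C=\lambda z.\,Z_0\,\Omega$, and let $\zeta_k^\pm$ be the denotation of $Z_k$ at $z=x^\pm$. When $g=v_we_0$, the function $f$ passed to $z$ in $Z_k$ satisfies

$$f(e_1)=v_we_0,\qquad f(\beta_je_0)=\beta_j\,\zeta^\pm_{k+1}(v_{wj}e_0).$$

For $|w|\le L$, put

$$Q(w)=\zeta^+_{|w|}(v_we_0)_{c(w)}-\zeta^-_{|w|}(v_we_0)_{c(w)}.$$

Then $Q(w)=0$ for $|w|=L$. For $|w|<L$, the definition of $x^\pm$ gives

$$Q(w)=\frac{1-\eta}m\sum_{j=0}^{m-1}\beta_j\,Q(wj)+\eta\gamma\,H(v_w)_{c(w)} .$$

By downward induction, using (8) and $\beta_j\ge1-\eta$,

$$Q(w)\ge\frac{\eta\gamma}2\sum_{0\le i<L-|w|}(1-\eta)^{2i}.$$

Since $v_\varnothing=0$ and $c(\varnothing)=0$, it follows that

$$\Pr(CM^+)-\Pr(CM^-)=Q(\varnothing)\ge\frac{\eta\gamma}2\,L\,(1-2L\eta)\ge\frac L4\,\eta\gamma>0 .$$

Together with (9), this proves part 2, because $L$ is arbitrary. ∎
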